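\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\prP}{\mathrm{prP}}
\newcommand{\prBPP}{\mathrm{prBPP}}
\newcommand{\range}{\mathrm{range}}
\newcommand{\Trap}{\mathsf{Trap}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Los}{\mathsf{Los}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\rnd}[1]{\lfloor #1 \rfloor_{\Delta}}
\newcommand{\pr}[1]{\mathrm{Pr}_{\mathrm{#1}}}

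\title{Learning with Errors and the Isomorphism Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that, in the common random string model, the Berman--Hartmanis isomorphism conjecture contradicts a standard cryptographic assumption. The conjecture says that all $\NP$-complete sets are polynomial-time isomorphic. Joseph and Young (1985) proposed that the image of a complete set under a suitable one-way function is a counterexample. Kurtz, Mahaney and Royer (STOC 1989) showed that \emph{scrambling functions} are suitable, and that they exist relative to a random oracle. It has remained open to obtain such functions from a standard hardness assumption. We construct them from learning with errors (LWE), using only a public sequence of random bits, or equivalently a random tally oracle. A candidate isomorphism may read every bit that the construction uses, and so knows a complete description of the function.

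It follows from LWE that, relative to almost every tally oracle, there is an $\NP$-complete set that is not isomorphic to $\SAT$. The isomorphism conjectures for $\mathrm{PSPACE}$, $\mathrm{EXP}$ and $\mathrm{NEXP}$ fail as well. If in addition $\prP=\prBPP$, the oracle can be made computable in time $O(n^{\alpha(n)})$, for any efficiently computable $\alpha$ that increases to infinity. We do not refute the conjecture with no oracle at all, and we show that a black-box reduction to LWE cannot give the property we prove for any oracle-free function. Our proof uses two lossy trapdoor functions, each of which certifies the outputs of the other.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

\subsection{Context and Motivation}

\textbf{The isomorphism conjecture} of Berman and Hartmanis \cite{BH77} asserts that any two $\NP$-complete sets are related by a bijection that is computable and invertible in polynomial time. It would mean that there is only one $\NP$-complete problem, up to an efficient change of encoding. Berman and Hartmanis verified this for the complete problems known to them. The conjecture is one of the oldest open problems in structural complexity; see \cite{Agr09} for a survey.

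The main argument against it comes from cryptography. If $f$ is injective, length-increasing and polynomial-time computable, then $f(\SAT)$ is $\NP$-complete. Joseph and Young \cite{JY85} proposed that one-way functions give complete sets that are not isomorphic to $\SAT$. The assertion that $f(\SAT)$ is such a set for some one-way $f$ is called the \emph{encrypted complete set conjecture}. Kurtz, Mahaney and Royer \cite{KMR95} proved it relative to a random oracle.

In their proof $f$ is read from an exponentially large random table, of which a candidate isomorphism sees a negligible part. Actual one-way functions are given by short public programs, and for these the evidence has pointed the other way. Agrawal and Watanabe \cite{AW09} observed that the familiar candidates are easy to invert on certain structured subsets of their domains, which suffices to construct nonuniform isomorphisms. They conjectured that every one-way function has such subsets.

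In this paper we replace the random table by a concrete lattice function with a public key of polynomial length. The keys are read from a single infinite sequence of random bits, available to all machines. This is the \emph{common random string model} of cryptography. In complexity theory it is computation relative to a \emph{random tally oracle}. We prove that in this model the LWE assumption implies the encrypted complete set conjecture, and therefore refutes the isomorphism conjecture.

\subsection{Applications}

The function we construct separates complete sets for many classes at once. These include the levels $\Sigma^p_k$ of the polynomial hierarchy, $\mathrm{PSPACE}$, $\mathrm{EXP}$ and $\mathrm{NEXP}$.

The public sequence also need not be random. Under a standard derandomization hypothesis, its $n$th bit can be made computable in time $O(n^{\log^* n})$. Thus, even if the isomorphism conjecture is true, it becomes false once polynomial time is enlarged by one tally set of barely superpolynomial complexity.

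\subsection{Technical Background}

\subsubsection*{Tally oracles}

A \textbf{tally oracle} is a set $T\subseteq\{0^t : t\geq 1\}$, which we identify with its characteristic sequence $T_1T_2T_3\dots$. A computation of $t$ steps can depend only on $T_1,\dots,T_t$. For a \emph{random} tally oracle these bits are independent and uniform. We write $\FP^T$ for the functions computable in deterministic polynomial time with oracle $T$. Relative to $T$, all reductions, isomorphisms and inverses are taken from $\FP^T$.

Tally oracles are much weaker than general ones, since a deterministic machine can read every bit that a nondeterministic machine might query. The ordinary set $\SAT$ is therefore complete for $\NP^T$ (Lemma \ref{lem:sat}), and if $\P=\NP$ then $\P^T=\NP^T$ for every tally $T$. So a tally oracle cannot supply one-wayness by itself, as a random oracle does.

\subsubsection*{Padding and scrambling functions}

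A set $S$ is \textbf{paddable} relative to $T$ if there are $p,d\in\FP^T$ such that, for all $x$ and $y$, we have $d(p(x,y))=y$, and $p(x,y)\in S$ exactly when $x\in S$. An injective, length-increasing one-way function is a \textbf{scrambling function} if its range contains no nonempty paddable set.

\begin{theorem*}[Kurtz, Mahaney and Royer \cite{KMR95}]
If $f$ is a scrambling function, then $f(\SAT)$ is not polynomial-time isomorphic to $\SAT$. Relative to a random oracle, scrambling functions exist.
\end{theorem*}

Statements that hold relative to a random oracle can be false without it \cite{CCG94}. The theorem therefore leaves the following problem; see \cite{AW09,Gol09,Cyl} for later discussion.

\begin{question}\label{q:main}
Can scrambling functions, and with them non-isomorphic $\NP$-complete sets, be obtained from a standard cryptographic assumption in place of a random oracle?
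\end{question}

We work with a notion that is simpler than padding.

\begin{definition}\label{def:embedding}
A \emph{$T$-embedding} into a set $S$ is a pair $(g,h)$ of functions in $\FP^T$ such that $g(y)\in S$ and $h(g(y))=y$ for every string $y$.
\end{definition}

Every nonempty paddable set admits an embedding: fix a member $x$ and take $g(y)=p(x,y)$. The range of an efficiently invertible function $f\in\FP^T$ also admits one, with $g=f$. Hence an injective, length-increasing $f\in\FP^T$ whose range admits no $T$-embedding is one-way in the worst-case sense used in \cite{KMR95}, and is a scrambling function.

\subsection{Our Results}

\subsubsection{Learning with errors and scrambling functions}

Our assumption is the hardness of decisional LWE with polynomial modulus (Definition \ref{def:lwe}). We need it only against uniform polynomial-time algorithms, and only in infinitely many dimensions. Our main result answers Question \ref{q:main} affirmatively in the common random string model.

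\begin{theorem}\label{thm:main}
Assume LWE. With probability $1$ over a random tally oracle $T$, there is an injective, length-increasing $f\in\FP^T$ whose range admits no $T$-embedding. In particular, $f$ is a scrambling function relative to $T$. This holds for every Martin-L\"of random $T$.
\end{theorem}

\subsubsection{Applications}

\begin{theorem}\label{thm:iso}
Assume LWE. With probability $1$ over a random tally oracle $T$, the following hold relative to $T$.
\begin{enumerate}
\item There is an injective, length-increasing $f\in\FP^T$ such that $\SAT$ and $f(\SAT)$ are both many-one complete for $\NP^T$ and are not polynomial-time isomorphic.
\item Each of the classes $\Sigma^p_k$ $(k\geq1)$, $\mathrm{PSPACE}$, $\mathrm{EXP}$ and $\mathrm{NEXP}$ has two many-one complete sets that are not polynomial-time isomorphic.
\end{enumerate}
\end{theorem}

Below, $\prP=\prBPP$ is the hypothesis that every promise problem solvable in bounded-error probabilistic polynomial time is solvable in deterministic polynomial time.

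\begin{theorem}\label{thm:explicit}
Assume LWE and $\prP=\prBPP$. Let $\alpha:\N\to\N$ be nondecreasing, unbounded and computable in time polynomial in $n$. Then there is a tally set $T$, decidable in time $O(n^{\alpha(n)})$, for which the conclusions of Theorems \ref{thm:main} and \ref{thm:iso} hold.
\end{theorem}

To our knowledge, these are the first results that derive scrambling functions from a standard assumption. They do not decide the conjecture for the empty oracle. Proposition \ref{prop:barrier} identifies an obstacle: for a fixed oracle-free $f$, black-box access to an embedding into $\range(f)$ cannot in general help to break LWE.

\subsection{Techniques}

\textbf{Proof of Theorem \ref{thm:main}}: We use lossy trapdoor functions, introduced by Peikert and Waters \cite{PW08}. Our instance is the rounded linear map of Banerjee, Peikert and Rosen \cite{BPR12}, with the lossy mode of \cite{GKPV10,AKPW13} and the trapdoors of Micciancio and Peikert \cite{MP12}. Lossy modes from LWE with very small images appear in \cite{DVW20}. We claim no novelty for these components, and we prove the properties we need. The use of two keys, with a simulator that holds the trapdoor for only one, goes back to Naor and Yung \cite{NY90}. The new step is Lemma \ref{lem:main}, which follows two different hybrid paths to the same distribution and combines their conclusions there.

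\medskip
\noindent\textbf{Proof of Theorem \ref{thm:explicit}}: We use delayed diagonalization. The construction generates keys together with their trapdoors, which lets it verify efficiently that a candidate embedding has failed. Only the keys are placed in the oracle.

\subsection{Proof Outline}

\subsubsection*{Scrambling functions from LWE}

A key $K$ describes a function $F_K$ on $n$-bit strings. For a uniform key, $F_K$ is injective with high probability. For any $\epsilon>0$ there are also \emph{lossy} keys, indistinguishable from uniform ones, for which the range has size about $2^{n^\epsilon}$. An embedding $(g,h)$ shows that the range is large, since $g$ maps the strings of length $\ell$ to $2^\ell$ distinct strings of length polynomial in $\ell$. This suggests using the embedding to distinguish the two kinds of keys.

The difficulty is that on a lossy key, $g$ may go on producing distinct strings that lie \emph{outside} the range. The distinguisher has no trapdoor for its challenge key and cannot detect this.

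We therefore use two independent keys, which we call \emph{tracks}, and map $x$ to $(F_{K^1}(x),F_{K^2}(x))$. The trapdoor of one injective track decides membership in the range of the pair: recover $x$ and recompute both components. Holding the trapdoor of track $2$, we can thus make track $1$ lossy and conclude that $g$ still outputs members of the range. Their first components now lie in a small set $V^1$.

Our lossy keys have trapdoors too. These do not recover $x$, but they decide membership in $V^1$. Holding this trapdoor for track $1$, we can make track $2$ lossy, and the first components remain in $V^1$. At this point we know nothing about the second components. However, switching the tracks in the opposite order leads to the same distribution on keys, and shows that the second components lie in a small set $V^2$.

If the embedding originally worked with probability above $2/3$, then each of these two conclusions holds with probability at least about $2/3$. So both hold with constant probability. This is impossible, because $V^1\times V^2$ has far fewer than $2^\ell$ elements. Since $g$ chooses the length of its output, we switch the keys for all relevant lengths together.

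\subsubsection*{From one length to almost every oracle}

There are countably many pairs of machines. If one pair gives an embedding for a set of oracles of positive measure, then after fixing a finite prefix of the oracle it does so with probability above $3/4$. This contradicts the preceding argument.

\subsection{Related Work}

The closest earlier result is that of Kurtz, Mahaney and Royer \cite{KMR95}. The notion of a scrambling function is theirs, as is the argument in Section \ref{sec:iso} that such a function separates complete sets. Their theorem needs no assumption, because their oracle supplies the hardness. Other oracles against the conjecture were built by Kurtz \cite{Kur83} and by Hartmanis and Hemachandra \cite{HH91}. Fenner, Fortnow and Kurtz \cite{FFK96} gave an oracle relative to which it holds, and Rogers \cite{Rog97} gave one relative to which it holds although worst-case one-way functions exist.

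Agrawal, Allender and Rudich \cite{AAR98} proved the analogue of the conjecture for nonuniform $\mathrm{AC}^0$ reductions. Agrawal and Watanabe \cite{AW09} showed that regular one-way functions, together with their \emph{easy cylinder conjecture}, make all $\NP$-complete sets $\P/\mathrm{poly}$-isomorphic. Goldreich \cite{Gol09} proposed a candidate counterexample to the easy cylinder conjecture. That conjecture allows advice depending arbitrarily on the key, so our results do not refute it.

An embedding can be viewed as a covert channel in the range of $f$. Lossy functions have been used to limit covert channels in anamorphic-resistant encryption \cite{CCGM25,ABGMM25}. Nandakumar, Pulari, S and Sarma \cite{NPSS24} build infinite sequences from pseudorandom blocks, and turn a machine that succeeds on a set of positive measure into a distinguisher, in order to separate two notions of polynomial-time dimension. Section \ref{sec:proofmain} has a step of the same kind.

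\subsection{Open Problems}

The main remaining problem is to remove the oracle. In view of Section \ref{sec:remarks}, this appears to require a non-black-box argument or an assumption of a different type. It would also be interesting to know whether Theorem \ref{thm:main} follows from a general assumption, such as the existence of hard problems in statistical zero knowledge.

\section{Preliminaries}

\subsection{Notation}

Strings are binary and logarithms are to base $2$. PPT stands for uniform probabilistic polynomial time. For an integer vector $e$, $\|e\|$ is the largest absolute value of an entry. The distance between two distributions is their total variation distance. Polynomial-time oracle machines are clocked, so their time bounds hold for every oracle. We write $\mu$ for the uniform measure on infinite binary sequences.

\subsection{Measure and randomness}

We use three standard facts (see \cite{DH10}).
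\begin{enumerate}
\item If $\mu(\mathcal{C})>0$, there is a string $\sigma$ such that $\mathcal{C}$ has conditional measure greater than $3/4$ among the sequences extending $\sigma$. This follows from the Lebesgue density theorem.
\item An effectively closed set of measure $0$ contains no Martin-L\"of random sequence.
\item If the sets $\mathcal{B}_n$ are uniformly effectively open and $\sum_n\mu(\mathcal{B}_n)<\infty$, then a Martin-L\"of random sequence lies in only finitely many of them.
\end{enumerate}
The Martin-L\"of random sequences have measure $1$.

\subsection{Learning with errors}

\begin{definition}[The LWE assumption \cite{Reg09}]\label{def:lwe}
There are distributions $\chi_\lambda$ on the integers in $[-\lambda,\lambda]$, sampled by a PPT algorithm on input $1^\lambda$, with the following property. For every integer $c\geq1$ and every PPT algorithm $D$, there are infinitely many $\lambda$ such that
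\[
\bigl|\Pr[D(1^\lambda,B,v)=1]-\Pr[D(1^\lambda,B,Bs+e)=1]\bigr|\leq\lambda^{-c}.
\]
Here $Q=2^{c\lceil\log\lambda\rceil}$ and $M=\lambda^c$. The objects $B\in\Z_Q^{M\times\lambda}$, $s\in\Z_Q^\lambda$ and $v\in\Z_Q^M$ are uniform, $e$ is drawn from $\chi_\lambda^M$, and all four are independent.
\end{definition}

The usual choice of $\chi_\lambda$ is a rounded Gaussian of width $\Theta(\sqrt\lambda)$, with its negligible tail removed. For this choice the assumption is supported by quantum reductions from worst-case lattice problems with polynomial approximation factors \cite{Reg09,PRS17}. Our proofs use only Definition \ref{def:lwe}.

\subsection{Parameters and trapdoors}

For an input length $n\geq1$, let $N$ be the least power of two with $N\geq\max(n,256)$, and put
\[
m=N^2,\qquad \Delta=N^5,\qquad q=N^8,\qquad \kappa=\log q.
\]
We write $m_n$ and $q_n$ when several lengths are in use. Since $N\geq256$,
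\begin{equation}\label{eq:params}
m\geq 3n\kappa\qquad\text{and}\qquad 2m\Delta<q/4.
\end{equation}
For $a\in\Z_q$, represented in $\{0,\dots,q-1\}$, let $\rnd{a}=\lfloor a/\Delta\rfloor\in\{0,\dots,N^3-1\}$. We apply this to vectors coordinatewise.

The next lemma is a simple form of the trapdoor construction in \cite{MP12}. A proof is given in Section \ref{sec:additional}.

\begin{lemma}\label{lem:trap}
There are a PPT algorithm $\Trap$ and a deterministic polynomial-time algorithm $\Dec$ as follows. For $1\leq d\leq n$, $\Trap(1^n,1^d)$ outputs a pair $(B,R)$ with $B\in\Z_q^{m\times d}$, and
\begin{enumerate}
\item $B$ is within distance $2^{-n}$ of uniform;
\item for every output $(B,R)$, every $u\in\Z_q^d$ and every $e\in\Z^m$ with $\|e\|\leq2\Delta$, we have $\Dec(R,Bu+e)=u$.
\end{enumerate}
\end{lemma}

\section{A mapping between strings using rounded linear maps}

\subsection{Definition of \texorpdfstring{$f^T$}{f}}

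A \emph{key for length $n$} is a pair $K=(A,b)\in\Z_q^{m\times n}\times\Z_q^m$. It defines the function
\[
F_K(x)=\rnd{Ax+b},\qquad x\in\{0,1\}^n.
\]
As $N$ is a power of two, we may identify keys with arbitrary strings of $m(n+1)\kappa$ bits. Likewise we identify vectors in $\{0,\dots,N^3-1\}^m$ with strings of $3m\log N$ bits.

\begin{definition}
Divide the sequence $T$ into consecutive blocks $K_1^1,K_1^2,K_2^1,K_2^2,\dots$, where $K_n^1$ and $K_n^2$ are keys for length $n$. The keys $K^i_1,K^i_2,\dots$ form \emph{track $i$}. For $x$ of length $n\geq1$, define
\[
f^T(x)=1^n\,0\;F_{K_n^1}(x)\;F_{K_n^2}(x).
\]
The empty string is mapped to $0$.
\end{definition}

The keys for lengths up to $n$ occupy a prefix of $T$ whose length is at least $n$ and at most polynomial in $n$. So $f^T\in\FP^T$. The function $f^T$ is length-increasing, and it is injective if every $F_{K^1_n}$ is injective. For $\lambda\geq1024$ we also have
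\begin{equation}\label{eq:short}
|x|<\lambda\quad\Longrightarrow\quad |f^T(x)|\leq\lambda+24\lambda^2\log(2\lambda)\leq\lambda^3/2,
\end{equation}
because $N\leq2\lambda$ for these inputs.

\subsection{Analysis of injective keys}

The algorithm $\Inj(n)$ draws $(A,R)$ from $\Trap(1^n,1^n)$ and a uniform $b\in\Z_q^m$. It outputs the key $K=(A,b)$ and the \emph{secret} $R$.

\begin{lemma}\label{lem:inj}
The key output by $\Inj(n)$ is within distance $2^{-n}$ of uniform. For every output, $F_K$ is injective, and $x$ can be computed in polynomial time from $F_K(x)$, the key and the secret.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:trap}(1). If $w=F_K(x)$, then $\Delta w-b=Ax+e$ modulo $q$, with $\|e\|<\Delta$. Hence $\Dec(R,\Delta w-b)=x$.
\end{proof}

\subsection{Analysis of lossy keys}

Let $\lambda\leq n$. The algorithm $\Los(n,\lambda)$ draws $(B,R)$ from $\Trap(1^n,1^\lambda)$. Independently, it draws uniform $C\in\Z_q^{\lambda\times n}$ and $b\in\Z_q^m$, and a matrix $E$ from $\chi_\lambda^{m\times n}$. It outputs the key $K=(BC+E,b)$ and the secret $(B,R)$. With this output we associate the set
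\[
V=\bigl\{\rnd{Bu+b+e}\;:\;u\in\Z_q^\lambda,\ e\in\Z^m,\ \|e\|\leq N^2\bigr\}.
\]

\begin{lemma}\label{lem:los}
The output of $\Los(n,\lambda)$ has the following properties.
\begin{enumerate}
\item $\range(F_K)\subseteq V$.
\item Membership in $V$ is decidable in polynomial time, given the key and the secret.
\item $\Ex|V|\leq2q^\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $u=Cx$ and $e=Ex$. Then $\|e\|\leq\lambda n\leq N^2$.

For (2), on input $w$ compute $u'=\Dec(R,\Delta w-b)$. Accept if for each coordinate $j$ there is an integer $e_j\in[-N^2,N^2]$ with $w_j=\rnd{(Bu'+b)_j+e_j}$. Every accepted vector lies in $V$. Conversely, suppose that $w\in V$, as witnessed by $u$ and $e$. Then $\Delta w-b=Bu+e'$ with $\|e'\|\leq\Delta+N^2\leq2\Delta$. So $u'=u$ and $w$ is accepted.

For (3), fix $B$ and $u$. Over the choice of $b$, the coordinates $a_j$ of $Bu+b$ are independent and uniform in $\Z_q$. Since $2N^2<\Delta$, the quantity $\rnd{a_j+e_j}$ takes one or two values as $e_j$ ranges over $[-N^2,N^2]$. It takes two exactly when the interval $(a_j-N^2,a_j+N^2]$ contains a multiple of $\Delta$. This has probability $2N^2/\Delta=2/N^3$. The expected number of vectors that $u$ contributes to $V$ is therefore
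\[
(1+2/N^3)^{m}\leq\exp(2/N)\leq2.
\]
Summing over $u$ proves the claim.
\end{proof}

\subsection{Indistinguishability of the two kinds of keys}

Let $L=L(\lambda)\geq\lambda$ be a polynomial. Let $\mathcal{I}_\lambda$ be the distribution of a list $(K_n)_{\lambda\leq n\leq L}$ of independent keys, with $K_n$ drawn from $\Inj(n)$. Define $\mathcal{L}_\lambda$ in the same way using $\Los(n,\lambda)$. The lists do not include the secrets.

\begin{lemma}\label{lem:indist}
Assume LWE. For every polynomial $L$ as above and every PPT algorithm $D$, there are infinitely many $\lambda$ such that
\[
\bigl|\Pr[D(1^\lambda,\mathcal{I}_\lambda)=1]-\Pr[D(1^\lambda,\mathcal{L}_\lambda)=1]\bigr|\leq1/\lambda.
\]
\end{lemma}
\begin{proof}
The matrices $A_\lambda,\dots,A_L$ in a list have $J\leq L^2$ columns in total. Fix an order on these columns. For $0\leq j\leq J$, define a distribution $H_j$ on lists as follows. For each $n$, draw uniform $B_n\in\Z_{q_n}^{m_n\times\lambda}$ and $b_n\in\Z_{q_n}^{m_n}$. A column of $A_n$ that is among the first $j$ columns is set to $B_ns+e$, with a fresh uniform $s$ and a fresh $e$ from $\chi_\lambda^{m_n}$. All other columns are uniform. By Lemma \ref{lem:trap}(1), $H_0$ is within distance $\sum_{n\geq\lambda}2^{-n}=2^{1-\lambda}$ of $\mathcal{I}_\lambda$, and $H_J$ is within the same distance of $\mathcal{L}_\lambda$.

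Let $J'$ be the least power of two with $J'\geq J$. Choose $c$ so that $\lambda^c\geq\max(q_L,m_L,2\lambda J')$ for all large $\lambda$. Then each $q_n$ divides the modulus $Q$ of Definition \ref{def:lwe}, as both are powers of two.

Define an algorithm $D'$ on input $(1^\lambda,B,v)$. It picks $j$ uniformly from $\{1,\dots,J'\}$ and rejects if $j>J$. Otherwise, let $A_n$ be the matrix containing column $j$. The algorithm takes the first $m_n$ rows of $B$ and $v$, reduces them modulo $q_n$, and uses them as $B_n$ and as column $j$. It samples everything else as in $H_j$ and runs $D$ on the resulting list.

If $v$ is uniform, the list has distribution $H_{j-1}$. If $v=Bs+e$, it has distribution $H_j$. The sum over $j$ telescopes, so the advantage of $D'$ is $1/J'$ times the advantage of $D$ between $H_0$ and $H_J$. By LWE, for infinitely many $\lambda$ the quantity in the lemma is at most $J'\lambda^{-c}+2^{2-\lambda}\leq1/\lambda$.
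\end{proof}

\section{Scrambling functions from learning with errors}\label{sec:main}

Fix two deterministic polynomial-time oracle machines $g$ and $h$. Let $L=L(\lambda)\geq\lambda$ be a polynomial such that, for every $T$ and every $y$ of length $\lambda^3$, computing $z=g^T(y)$ and then $h^T(z)$ takes at most $L$ steps. Call a string \emph{short} if its length is at most $\lambda^3/2$.

\begin{definition}\label{def:W}
For an oracle $T$ and a string $y$ of length $\lambda^3$, let $z=g^T(y)$. The event $W$ holds if
\begin{enumerate}
\item $h^T(z)=y$, and
\item $z$ is short, or $z=f^T(x)$ for some $x$ with $\lambda\leq|x|\leq L$.
\end{enumerate}
\end{definition}

The event $W$ depends only on $y$ and the keys for lengths at most $L$. If $z=f^T(x)$, then $|x|<|z|\leq L$. Together with \eqref{eq:short}, this gives the following.

\begin{lemma}\label{lem:obs}
If $(g^T,h^T)$ is a $T$-embedding into $\range(f^T)$, then $W$ holds for every $\lambda\geq1024$ and every $y$ of length $\lambda^3$.
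\end{lemma}

Fix also a PPT algorithm $S$ that, on input $1^\lambda$, outputs keys on both tracks for all lengths less than $\lambda$. We consider four experiments, named II, IL, LI and LL. In each of them $y$ is uniform in $\{0,1\}^{\lambda^3}$, and the keys for lengths less than $\lambda$ are drawn from $S$. The first letter says whether the keys of track $1$ for lengths $\lambda,\dots,L$ are drawn from $\mathcal{I}_\lambda$ or from $\mathcal{L}_\lambda$. The second letter says the same for track $2$. All these choices are independent.

\begin{lemma}\label{lem:main}
Assume LWE. For all $g$, $h$, $L$ and $S$ as above, $\pr{II}[W]\leq2/3$ for infinitely many $\lambda$.
\end{lemma}

\subsection{A Distinguisher Algorithm for the keys}

When track $i$ is lossy, let $V_n^i$ be the set associated with $K_n^i$. We define a relaxation of $W$ that examines only this track.

\begin{definition}
Suppose that track $i$ is lossy, and let $z=g^T(y)$. The event $W_i$ holds if
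\begin{enumerate}
\item $h^T(z)=y$, and
\item $z$ is short, or $z=1^n0\,w^1w^2$, where $\lambda\leq n\leq L$, the strings $w^1$ and $w^2$ both have the output length of a key for length $n$, and $w^i\in V_n^i$.
\end{enumerate}
\end{definition}

A string has at most one decomposition of this form. By Lemma \ref{lem:los}(1), $W$ implies $W_i$ whenever track $i$ is lossy.

\begin{lemma}\label{lem:tests}
Suppose that we are given $1^\lambda$, $y$, all keys for lengths at most $L$, and the secrets of track $i$ for lengths $\lambda,\dots,L$. If track $i$ was generated by $\Inj$, we can decide $W$ in polynomial time. If it was generated by $\Los$, we can decide $W_i$ in polynomial time. In both cases the keys of the other track may be arbitrary.
\end{lemma}
\begin{proof}
The keys suffice to compute $z$ and $h^T(z)$. It remains to check the second condition when $z$ is not short. Write $z=1^n0\,w^1w^2$ with $\lambda\leq n\leq L$, and reject if this is impossible.

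In the injective case, apply the inversion algorithm of Lemma \ref{lem:inj} to $w^i$. Accept if it returns a string $x\in\{0,1\}^n$ with $f^T(x)=z$. If $z$ has a preimage under $f^T$, the algorithm returns that preimage, so the test is correct. In the lossy case, test whether $w^i\in V_n^i$ using Lemma \ref{lem:los}(2).
\end{proof}

By Lemma \ref{lem:tests}, the following algorithm runs in polynomial time.

\begin{algorithm}[H]
\caption{The distinguisher $D$}
\begin{algorithmic}[1]
\State \textbf{Input:} $1^\lambda$ and a list of keys for the lengths $\lambda,\dots,L$.
\State Draw $y$ uniformly from $\{0,1\}^{\lambda^3}$, and the keys for lengths less than $\lambda$ from $S(1^\lambda)$.
\State Draw $i\in\{1,2\}$ and $\beta\in\{0,1\}$ uniformly. Place the input keys on track $3-i$.
\If{$\beta=0$}
\State Generate $K_n^i$ and its secret by $\Inj(n)$, for $\lambda\leq n\leq L$.
\State \Return $1$ if $W$ holds, and $0$ otherwise.
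\Else
\State Generate $K_n^i$ and its secret by $\Los(n,\lambda)$, for $\lambda\leq n\leq L$.
\State \Return $1$ if $W_i$ holds, and $0$ otherwise.
\EndIf
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the Distinguisher Algorithm}

\subsubsection{Performance on injective keys}

Averaging over the four values of $(i,\beta)$ gives
\begin{equation}\label{eq:oninj}
4\Pr[D(1^\lambda,\mathcal{I}_\lambda)=1]=2\,\pr{II}[W]+\pr{LI}[W_1]+\pr{IL}[W_2].
\end{equation}

\subsubsection{Performance on lossy keys}

In the same way,
\begin{equation}\label{eq:onlos}
4\Pr[D(1^\lambda,\mathcal{L}_\lambda)=1]=\pr{LI}[W]+\pr{IL}[W]+\pr{LL}[W_1]+\pr{LL}[W_2].
\end{equation}
The last two terms concern the same experiment. We show that their events are almost disjoint.

\begin{lemma}\label{lem:count}
$\pr{LL}[W_1\wedge W_2]\to0$ as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
Let $U$ consist of the short strings, together with all strings $1^n0\,w^1w^2$ such that $\lambda\leq n\leq L$, $w^1\in V_n^1$ and $w^2\in V_n^2$. The two tracks are independent, so by Lemma \ref{lem:los}(3),
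\[
\Ex|U|\leq2^{\lambda^3/2+1}+4L\,q_L^{2\lambda}=2^{\lambda^3/2+1}+2^{O(\lambda\log\lambda)}.
\]
Fix all keys and secrets. If $W_1$ and $W_2$ both hold for $y$, then $g^T(y)\in U$ and $h^T(g^T(y))=y$. Distinct such $y$ have distinct images $g^T(y)$, so there are at most $|U|$ of them. Since $y$ is independent of the keys and secrets,
\[
\pr{LL}[W_1\wedge W_2]\leq2^{-\lambda^3}\,\Ex|U|\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}

\begin{proof}
Suppose that $\pr{II}[W]>2/3$ for all large $\lambda$. Since $W$ implies $W_i$ when track $i$ is lossy,
\[
\pr{LI}[W_1]\geq\pr{LI}[W]\qquad\text{and}\qquad\pr{IL}[W_2]\geq\pr{IL}[W].
\]
By Lemma \ref{lem:count}, $\pr{LL}[W_1]+\pr{LL}[W_2]\leq1+o(1)$. Subtracting \eqref{eq:onlos} from \eqref{eq:oninj}, we obtain
\[
\Pr[D(1^\lambda,\mathcal{I}_\lambda)=1]-\Pr[D(1^\lambda,\mathcal{L}_\lambda)=1]
\geq\frac{2\,\pr{II}[W]-1-o(1)}{4}\geq\frac1{12}-o(1).
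\]
This exceeds $1/\lambda$ for all large $\lambda$, contrary to Lemma \ref{lem:indist}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\begin{proof}
For polynomial-time oracle machines $g$ and $h$, let $\mathcal{C}_{g,h}$ be the set of all $T$ such that $(g^T,h^T)$ is a $T$-embedding into $\range(f^T)$. For each $y$, the conditions of Definition \ref{def:embedding} can be decided from a finite prefix of $T$. Thus $\mathcal{C}_{g,h}$ is effectively closed.

Suppose that $\mu(\mathcal{C}_{g,h})>0$. Choose $\sigma$ such that $\mathcal{C}_{g,h}$ has conditional measure greater than $3/4$ among the extensions of $\sigma$. For large $\lambda$, the keys for lengths less than $\lambda$ occupy more than $|\sigma|$ bits. Let $S(1^\lambda)$ fill these positions with $\sigma$ followed by uniform bits. If the remaining keys were uniform, then $W$ would have probability greater than $3/4$ by Lemma \ref{lem:obs}. By Lemma \ref{lem:inj}, drawing them from $\Inj$ changes this probability by at most $2\sum_{n\geq\lambda}2^{-n}$. So $\pr{II}[W]>3/4-2^{2-\lambda}$ for all large $\lambda$, contrary to Lemma \ref{lem:main}. Hence every $\mathcal{C}_{g,h}$ has measure $0$.

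Now let $T$ be Martin-L\"of random. It lies in none of the sets $\mathcal{C}_{g,h}$, so $\range(f^T)$ admits no $T$-embedding.

It remains to ensure injectivity. By Lemma \ref{lem:inj}, the decidable event that $F_{K_n^1}$ is not injective has measure at most $2^{-n}$. So there is an $n_0$ such that, for our $T$, the function $F_{K_n^1}$ is injective for every $n\geq n_0$. Define $f(x)=1^{|x|}0x$ if $|x|<n_0$, and $f(x)=f^T(x)$ otherwise. Then $f\in\FP^T$ is injective and length-increasing, and $\range(f)\setminus\range(f^T)$ is finite.

Suppose that $(g,h)$ is a $T$-embedding into $\range(f)$. Since $g$ is injective, there is an $a$ such that $g(y)\in\range(f^T)$ whenever $|y|\geq a$. Let $g'(y)=g(0^ay)$, and let $h'(z)$ be $h(z)$ with its first $a$ symbols deleted. Then $(g',h')$ is a $T$-embedding into $\range(f^T)$, which is a contradiction.
\end{proof}

\section{Scrambling functions and non-isomorphic complete sets}\label{sec:iso}

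We first record that a tally oracle does not change the standard complete set for $\NP$.

\begin{lemma}\label{lem:sat}
For every tally oracle $T$, $\SAT$ is complete for $\NP^T$ under many-one reductions in $\FP^T$.
\end{lemma}
\begin{proof}
Consider a nondeterministic oracle machine with polynomial time bound $p$. The set of pairs $(x,\tau)$ such that it accepts $x$ when its oracle bits are read from $\tau\in\{0,1\}^{p(|x|)}$ belongs to $\NP$. Map $x$ to $(x,T_1\dots T_{p(|x|)})$ and apply the Cook--Levin theorem.
\end{proof}

Theorem \ref{thm:iso} follows from Theorem \ref{thm:main} and the next lemma, whose argument is from \cite{KMR95}.

\begin{lemma}\label{lem:iso}
Let $T$ be a tally oracle. Let $f\in\FP^T$ be injective and length-increasing, and suppose that its range admits no $T$-embedding. Then both conclusions of Theorem \ref{thm:iso} hold for $T$.
\end{lemma}
\begin{proof}
Let $\mathcal{K}$ be one of the classes in Theorem \ref{thm:iso}, relativized to $T$. It has a complete set $X$ that admits a $T$-embedding $(g,h)$. For $\NP^T$, take $X=\SAT$ and let $g(y)$ be a conjunction of literals on distinct variables whose signs spell $1y$. For the other classes, take $X=X_0\times\{0,1\}^*$, where $X_0$ is any complete set.

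A string $z$ lies in $f(X)$ exactly when some $x$ with $|x|<|z|$ satisfies $f(x)=z$ and $x\in X$. By guessing or enumerating $x$, we see that $f(X)\in\mathcal{K}$. Since $f$ is injective, it reduces $X$ to $f(X)$. So $f(X)$ is complete for $\mathcal{K}$.

Suppose that a bijection $\varphi$ maps $X$ onto $f(X)$, with $\varphi$ and $\varphi^{-1}$ in $\FP^T$. Then $(\varphi\circ g,\,h\circ\varphi^{-1})$ is a $T$-embedding into $f(X)\subseteq\range(f)$. This contradicts the hypothesis.
\end{proof}

\section{Oracles computable in nearly polynomial time}

We use derandomization in the following standard form.

\begin{lemma}\label{lem:search}
If $\prP=\prBPP$, there is a deterministic polynomial-time algorithm that finds an accepted input of any given circuit that accepts at least a third of its inputs.
\end{lemma}
\begin{proof}
Let the circuit have $k$ input bits. Under the hypothesis, the acceptance probability of any restriction of the circuit can be estimated deterministically to within $1/(10k)$. Fix the bits one at a time, always choosing the value with the larger estimate. Each choice lowers the acceptance probability by at most $1/(5k)$. At the end it is at least $1/3-1/5>0$, and hence equal to $1$.
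\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $(g_j,h_j)_{j\geq1}$ be an effective enumeration of all pairs of clocked polynomial-time oracle machines, with polynomials $L_j$ as in Section \ref{sec:main}. The \emph{default key} for length $n$ is the key output by $\Inj(n)$ when all its coins are zero.

\medskip
\noindent\textbf{Construction.} Use default keys on both tracks for all lengths less than $1024$, and set $j=1$ and $\lambda=1024$. At the start of each round, the keys have been fixed exactly for the lengths less than $\lambda$.

A round consists of the following trial. Build a circuit with the fixed keys hardwired. Its input consists of a string $y\in\{0,1\}^{\lambda^3}$ and the coins of $\Inj(n)$ on both tracks, for $\lambda\leq n\leq L_j(\lambda)$. It accepts if the event $W$ for $(g_j,h_j)$ \emph{fails}. The coins determine the secrets, so by Lemma \ref{lem:tests} this circuit can be built in time polynomial in $\lambda$, for each fixed $j$. Run the algorithm of Lemma \ref{lem:search} on the circuit, and check whether its output is accepted. Abandon the trial if it takes more than $\lambda^{\lfloor\alpha(\lambda)/3\rfloor}$ steps in total.

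If the trial finds an accepted input, fix the keys for lengths $\lambda,\dots,L_j(\lambda)$ to be those generated from this input. Then replace $\lambda$ by $L_j(\lambda)+1$ and $j$ by $j+1$. Otherwise, use default keys for length $\lambda$, increase $\lambda$ by one, and leave $j$ unchanged. Let $T$ be the resulting sequence of keys.

\medskip
\noindent\textbf{Correctness.} Suppose that the counter stays at some value $j$ forever. Then all but finitely many keys are default keys, so a polynomial-time algorithm $S$ prints the keys for lengths less than $\lambda$. A trial for $j$ is made at every large $\lambda$. By Lemma \ref{lem:main}, infinitely many of the circuits in these trials accept at least a third of their inputs. The time needed for a trial is bounded by a fixed polynomial in $\lambda$, and $\alpha(\lambda)\to\infty$, so only finitely many trials are abandoned. Hence one of them succeeds, a contradiction.

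So for every $j$ there are $\lambda\geq1024$ and $y$ for which $W$ fails. Later keys do not affect this event. By Lemma \ref{lem:obs}, $\range(f^T)$ admits no $T$-embedding. Every key in $T$ is an output of $\Inj$, so $f^T$ is injective. Lemma \ref{lem:iso} now applies with $f=f^T$.

\medskip
\noindent\textbf{Running time.} The bit $T_n$ belongs to a key for some length at most $n$. To compute it, we run the rounds with $\lambda\leq n$. There are at most $n$ of these, and each trial has at most $n^{\alpha(n)/3}$ steps. Even allowing quadratic overhead for the clock and for bookkeeping, the total time is $n^{2\alpha(n)/3+O(1)}=O(n^{\alpha(n)})$.
\end{proof}

\section{Remarks on removing the oracle}\label{sec:remarks}

Our distinguisher runs $g$ and $h$ on keys for which the function is no longer injective. For a single fixed injective function there is no such experiment. The next proposition shows that in this case black-box access to an embedding can be useless. It is an instance of the simulatable attack method of Wichs \cite{Wic13}.

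\begin{proposition}\label{prop:barrier}
Let $f$ be an injective function computable in polynomial time without an oracle. There is a distribution on pairs $(g,h)$ of functions, not necessarily efficient, with the following properties.
\begin{enumerate}
\item Every pair satisfies $g(y)\in\range(f)$ and $h(g(y))=y$ for all $y$, and $|g(y)|$ is bounded by a fixed polynomial in $|y|$.
\item For every PPT oracle algorithm $D$ and every integer $c\geq1$, there is a PPT algorithm $D'$ such that for all nonempty $w$,
\[
\bigl|\Pr[D^{g,h}(w)=1]-\Pr[D'(w)=1]\bigr|\leq|w|^{-c}.
\]
The first probability includes the choice of $(g,h)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each string $y$, choose $r(y)\in\{0,1\}^{|y|}$ uniformly and independently. Let $g(y)=f(y\,r(y))$, which is injective. Let $h$ invert $g$ on its range and return the empty string elsewhere. This gives (1).

Let $t\geq1$ be a polynomial bound on the number of queries of $D$ on $w$, and put $\ell=\lceil\log(t|w|^c)\rceil$. The algorithm $D'$ first samples $r(y)$ for the polynomially many $y$ with $|y|<\ell$. It then simulates $D$, sampling any other value $r(y)$ when $g(y)$ is first requested. It answers a query $h(z)$ with $y$ if $z=f(y\,r(y))$ for an already sampled value, and with the empty string otherwise.

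Regard $r$ as chosen in advance and revealed to $D'$ as it samples. An answer can be wrong only if $z=f(y\,r(y))$ and $r(y)$ has not yet been revealed. Since $f$ is injective, $z$ determines both $y$ and the required value of $r(y)$. Given everything revealed so far, this event has probability at most $2^{-\ell}$. The two computations therefore differ with probability at most $t2^{-\ell}\leq|w|^{-c}$.
\end{proof}

Suppose that a reduction, given oracle access to any pair as in (1), accepts LWE samples more often than uniform ones by a fixed inverse polynomial margin. Averaging over the distribution and applying (2) gives an algorithm that does nearly as well with no oracle. So if LWE holds, no reduction of this form shows that the range of an oracle-free $f$ admits no embedding. The proposition says nothing about reductions that use the programs of $g$ and $h$.

\section{Additional Proofs}\label{sec:additional}

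We prove Lemma \ref{lem:trap}, following \cite{MP12}. We use the leftover hash lemma \cite{HILL99} in this form: if $H$ is drawn from a universal family of functions from $X$ to $Y$, and $r$ is uniform in $X$, then $(H,H(r))$ is within distance $\frac12\sqrt{|Y|/|X|}$ of $(H,v)$, where $v$ is uniform in $Y$ and independent of $H$.

\begin{proof}[Proof of Lemma \ref{lem:trap}]
Let $G\in\Z_q^{d\kappa\times d}$ be the matrix such that $Gu$ lists the values $2^ju_i$, for $1\leq i\leq d$ and $0\leq j<\kappa$. Put $m'=m-d\kappa$. By \eqref{eq:params}, $m'\geq2n\kappa$. The algorithm $\Trap$ draws uniform $B'\in\Z_q^{m'\times d}$ and $R\in\{0,1\}^{d\kappa\times m'}$, and outputs $R$ together with
\[
B=\begin{pmatrix}B'\\ G-RB'\end{pmatrix}.
\]

\noindent\textbf{Distribution.} The difference of two distinct binary vectors has an entry $\pm1$, so its product with $B'$ is uniform in $\Z_q^d$. Hence the maps $r\mapsto r^{\top}B'$ on $\{0,1\}^{m'}$ form a universal family. Applying the leftover hash lemma to the $d\kappa$ independent rows of $R$ in turn, we find that the distance of $B$ from uniform is at most
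\[
d\kappa\sqrt{q^d/2^{m'}}\leq n\kappa\,2^{-n\kappa/2}\leq2^{-n}.
\]
The last step uses $\kappa\geq64$.

\medskip
\noindent\textbf{Decoding.} Given $v=Bu+e$, multiply by the block matrix $(R\mid I)$. The result is $Gu+e'$ with $\|e'\|\leq(m'+1)\cdot2\Delta\leq2m\Delta<q/4$, by \eqref{eq:params}. We recover the bits of each $u_i$, starting from the least significant. Suppose that $u_i\bmod2^k$ is known, where $0\leq k<\kappa$, and let $j=\kappa-1-k$. Subtract $2^j(u_i\bmod2^k)$ from the entry that approximates $2^ju_i$. Modulo $q$, what remains is $q/2$ times the next bit of $u_i$, plus an error of absolute value less than $q/4$. This determines the bit.
\end{proof}

\end{document}
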